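\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\nn}{n_{\geq 0}}

\begin{document}
\title{A short proof that the inertia bound is not tight for Paley 17}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sinkovic proved that no real weighting of the edges makes the inertia bound equal to the independence number for the Paley graph on 17 vertices, or for that graph with one vertex removed. We obtain both results, without case analysis, from a single pentagon divided into seven triangles. The proof uses only 14 vertices, so the bound is not tight for the subgraph they induce either.
\end{abstract}

\section{Introduction}\label{sec:intro}

An independent set in a graph gives a block of zeros in every matrix supported on the edges, and a block of zeros restricts the signs of the eigenvalues. To make this precise, let $G$ be a simple graph on $n$ vertices with independence number $\alpha(G)$. Call a real symmetric matrix $W=(w_{ij})$ indexed by the vertices a \emph{weight matrix} of $G$ if it vanishes on the diagonal and at all nonadjacent pairs. Edges may have weight zero. If $W$ has $n_+(W)$ positive and $n_-(W)$ negative eigenvalues, then Cvetkovi\'c's \emph{inertia bound} \cite[Lemma 9.6.3]{godsilroyle} says that
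\begin{equation}\label{eq:bound}
\alpha(G)\leq\min\{n-n_+(W),\,n-n_-(W)\}.
\end{equation}
A weight matrix giving equality is \emph{optimal}, and the bound is \emph{tight} for $G$ if such a matrix exists. Godsil asked the following (see \cite{gregory,sinkovic}).

\begin{question}\label{qu:godsil}
Is the inertia bound tight for every graph?
\end{question}

It is tight for all graphs with at most 10 vertices \cite{gregory}, but Sinkovic \cite{sinkovic} showed that it is not tight for the Paley graph $P(17)$. An account of this theorem is also given by Nielsen \cite{nielsen}. Much larger gaps have since been found for other graphs. Kwan and Wigderson \cite{kwan} treat graphs without 4-cycles, while Tang, Zhang and Elphick \cite{tang} and Chen and Zhang \cite{chen} bound the right side of (\ref{eq:bound}) from below using the spectrum of the complement. These results do not give Sinkovic's theorem: $P(17)$ contains 4-cycles, and the spectrum of its complement yields lower bounds smaller than 3.

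We take from \cite{sinkovic} the idea of using determinants and interlacing to force conflicting signs on triangles and a pentagon. The proof there uses $\alpha$-criticality to exclude zero weights, evaluates two determinants of order 7, and shows that all 68 triangles are equivalent under automorphisms. It then normalizes the signs along a Hamilton path and determines the sign of every edge in each of two cases. A second, longer propagation of signs is outlined for $P(17)$ with a vertex removed.

None of these steps is needed here. We use only the determinant of an odd cycle, and the contradiction is the single identity (\ref{eq:identity}), which serves for both graphs.

\section{Preliminaries}\label{sec:prelim}

Write $\nn(A)$ for the number of nonnegative eigenvalues of a real symmetric matrix $A$. The two terms on the right of (\ref{eq:bound}) are $\nn(-W)$ and $\nn(W)$. So an optimal weight matrix, after negation if necessary, satisfies $\nn(W)=\alpha(G)$. The only result we quote is the following form of Cauchy interlacing.

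\begin{theorem}[{see \cite[Theorem 9.1.1]{godsilroyle}}]\label{thm:interlacing}
If $B$ is a principal submatrix of a real symmetric matrix $A$, then $\nn(B)\leq\nn(A)$. In particular, a zero principal submatrix of $A$ has order at most $\nn(A)$.
\end{theorem}

For a cycle $C$, let $w(C)$ be the product of the weights of its edges.

\begin{lemma}\label{lem:cycle}
Let $W$ be a weight matrix of $G$ with $\nn(W)\leq 3$.
\begin{itemize}
\item If a triangle $C$ and two isolated vertices form an induced subgraph of $G$, then $w(C)>0$.
\item If a pentagon $C$ and one isolated vertex form an induced subgraph of $G$, then $w(C)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ have length $2k+1$, and let $B$ be the principal submatrix of $W$ on its vertices. Adjoining the $3-k$ isolated vertices adds $3-k$ zero eigenvalues to $B$, so $\nn(B)\leq k$ by Theorem \ref{thm:interlacing}. Since $C$ has an independent set of size $k$, equality holds. Thus $B$ has exactly $k+1$ negative eigenvalues.

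If an edge of $C$ had weight zero, alternate vertices of the remaining path would give a zero principal submatrix of $B$ of order $k+1$. Hence $w(C)\neq0$. An odd cycle has no perfect matching, so the only permutations contributing to $\det B$ are the two rotations of $C$ by one step. Both are even, and so $\det B=2w(C)$. This nonzero number is the product of the eigenvalues of $B$, and therefore has sign $(-1)^{k+1}$.
\end{proof}

\section{Paley 17}\label{sec:paley}

The vertices of $P(17)$ are the integers modulo 17. Two of them are adjacent when they differ by one of the squares $\pm1,\pm2,\pm4,\pm8$, and nonadjacent when they differ by one of the nonsquares $\pm3,\pm5,\pm6,\pm7$. Multiplication by a nonzero square $d$ preserves both lists, so each map $x\mapsto c+dx$ is an automorphism. For completeness we prove the following standard fact.

\begin{observation}\label{obs:alpha}
The set $\{0,7,12\}$ is a maximum independent set of $P(17)$.
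\end{observation}

\begin{proof}
Its differences are $\pm5$ and $\pm7$, so it is independent. Let $u$ and $v$ be distinct members of any independent set. A quotient of two nonsquares is a square, so $x\mapsto(x-u)/(v-u)$ takes the set to a clique containing 0 and 1. The common neighbors of 0 and 1 are 2, 9 and 16, no two of which are adjacent. Hence the clique has at most three vertices.
\end{proof}

\section{A pentagon and seven triangles}\label{sec:subgraphs}

We now find the induced subgraphs to which Lemma \ref{lem:cycle} will be applied. As abstract graphs they are the two graphs of order 7 in \cite[Section 4]{sinkovic}, with the neighbors of the pendant vertices deleted.

\begin{observation}\label{obs:pentagon}
The vertices $1,3,4,8,9,15$ induce the pentagon $C=(1,3,4,8,9)$ and one isolated vertex.
\end{observation}

\begin{proof}
Up to sign, the differences along $C$ are $2,1,4,1,8$, those across its diagonals are $3,5,5,7,6$, and those between its vertices and 15 are $3,5,6,7,6$.
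\end{proof}

\begin{observation}\label{obs:triangle}
Let $c$ be a vertex and $d$ a nonzero square. The vertices $c$, $c\pm d$, $c\pm6d$ induce the triangle $\{c-d,c,c+d\}$ and two isolated vertices.
\end{observation}

\begin{proof}
By the automorphism $x\mapsto c+dx$ we may take $c=0$ and $d=1$. Then $\{-1,0,1\}$ is a triangle. The vertices $6$ and $-6$ differ from its vertices by $\pm5,\pm6,\pm7$, and from each other by $\pm5$.
\end{proof}

Figure \ref{fig:pentagon} lists seven such triangles $T_1,\ldots,T_7$, which fit together to fill $C$.

\begin{figure}[ht]
\centering
\begin{minipage}[c]{0.42\textwidth}
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=2pt}]
\node (v3) at (90:2.5) {3};
\node (v4) at (18:2.5) {4};
\node (v8) at (-54:2.5) {8};
\node (v9) at (234:2.5) {9};
\node (v1) at (162:2.5) {1};
\node (v2) at (0,1) {2};
\node (v0) at (0,-0.6) {0};
\draw[very thick] (v1)--(v3) (v3)--(v4) (v4)--(v8) (v8)--(v9) (v9)--(v1);
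\draw (v0)--(v1) (v0)--(v2) (v0)--(v4) (v0)--(v8) (v0)--(v9)
      (v2)--(v1) (v2)--(v3) (v2)--(v4);
\end{tikzpicture}
\end{minipage}
\hfill
\begin{minipage}[c]{0.54\textwidth}
\centering
$\begin{array}{c|cc|c|c}
 & c & d & \text{vertices} & c\pm6d\\ \hline
T_1 & 1 & 1 & 0,1,2 & 7,12\\
T_2 & 2 & 1 & 1,2,3 & 8,13\\
T_3 & 3 & 1 & 2,3,4 & 9,14\\
T_4 & 2 & 2 & 0,2,4 & 14,7\\
T_5 & 4 & 4 & 0,4,8 & 11,14\\
T_6 & 0 & 8 & 9,0,8 & 14,3\\
T_7 & 9 & 8 & 1,9,0 & 6,12
\end{array}$
\end{minipage}
\caption{The pentagon $C$ divided into seven triangles of $P(17)$}
\label{fig:pentagon}
\end{figure}

\section{Optimal weight matrices}\label{sec:optimal}

\begin{theorem}[Sinkovic \cite{sinkovic}]\label{thm:main}
No weight matrix of $P(17)$ is optimal.
\end{theorem}

\begin{proof}
Otherwise, by Observation \ref{obs:alpha}, some weight matrix $W$ has $\nn(W)=3$. In Figure \ref{fig:pentagon}, each edge of $C$ lies in one of the seven triangles and every other edge lies in two. Hence
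\begin{equation}\label{eq:identity}
w(T_1)\cdots w(T_7)=w(C)\,\bigl(w_{01}w_{02}w_{04}w_{08}w_{09}w_{12}w_{23}w_{24}\bigr)^2.
\end{equation}
By Lemma \ref{lem:cycle} and Observations \ref{obs:pentagon} and \ref{obs:triangle}, we have $w(C)<0$ and $w(T_i)>0$ for all $i$. So the left side of (\ref{eq:identity}) is positive and the right side is not, a contradiction.
\end{proof}

\section{Paley 17 delete up to three vertices}\label{sec:delete}

The same proof gives the second theorem of \cite{sinkovic}. It also confirms the expectation, stated at the end of that paper, that the bound is not tight for some further induced subgraphs.

\begin{theorem}\label{thm:delete}
For every $X\subseteq\{5,10,16\}$, the inertia bound is not tight for $P(17)-X$. In particular, it is not tight for $P(17)$ with any one vertex removed.
\end{theorem}

\begin{proof}
The vertices 5, 10 and 16 do not occur in the independent set $\{0,7,12\}$, in the subgraph of Observation \ref{obs:pentagon}, or in the table of Figure \ref{fig:pentagon}. Thus $P(17)-X$ has independence number 3 and contains all eight induced subgraphs used for Theorem \ref{thm:main}, whose proof applies unchanged. The last statement follows because a translation takes any given vertex to 5.
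\end{proof}

\section{Conclusion}\label{sec:conclusion}

The negative answer to Question \ref{qu:godsil} can be read from eight principal submatrices, of orders 5 and 6, involving 14 vertices in all. We do not claim that this number of vertices is the least possible.

\begin{question}
What is the smallest order of an induced subgraph of $P(17)$ for which the inertia bound is not tight?
\end{question}

Like the theorems of \cite{sinkovic}, ours concern real weights. The inertia bound also holds for complex Hermitian weights, which are allowed in \cite{chen,kwan,tang}. In that setting the determinant of an odd cycle records only the real part of the product of its weights, and the signs of real parts do not multiply.

\begin{question}
Does $P(17)$ have a Hermitian weight matrix with only three nonnegative eigenvalues?
\end{question}

\end{document}
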